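# A short proof that elastic ground states overhang on a fakir carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miura proved that every energy-minimizing elastic curve adhering to a periodic array of sufficiently thin needles must overhang, provided adhesion is strong and the bending length is small. We give a short, self-contained proof with an explicit needle width. A non-overhanging curve of low energy cannot be steeper than 45° both upward and downward above one needle. In one direction of travel it therefore does almost all of its climbing out of contact with the substrate. In a separate section, the same observation gives the optimal range of the adhesion coefficient for all needle heights $h\ge(\sqrt2-1)/2$.

## 1. Setting and results

Fix $\varepsilon>0$, $0<\alpha<1$ and $h>0$. Put $m=\min\{1,h\}$ and let $0<2\delta<m$. A *$\delta$-carpet of height $h$* is a continuous, even, $1$-periodic function $\psi$ such that:

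- $\psi(0)=h$, $\psi$ is nonincreasing on $[0,\delta]$, and $\psi=0$ on $[\delta,\frac12]$;
- the *wall* $W=\{(x,\psi(x)):0\le x\le\delta,\ \delta\le\psi(x)\le h-\delta\}$ is a line segment.

The "$\delta$-smooth fakir carpets" of [3] are the $C^\infty$ functions of this kind, translated by $\frac12$.

An *admissible curve* is a map $\gamma=(x,y)\in H^2_{\rm loc}(\mathbb R;\mathbb R^2)$, parametrized by arc length, with $y\ge\psi(x)$ and $\gamma(s+L)=\gamma(s)+(1,0)$ for some $L>0$. Its energy is
$$
E[\gamma]=\int(\varepsilon^2\kappa^2+\Theta)\,ds,
\qquad
\Theta=\begin{cases}1&\text{if }y>\psi(x),\\ \alpha&\text{if }y=\psi(x).\end{cases}
$$
Here $\kappa$ is the signed curvature, and integrals without a domain are over one period. The curve *overhangs* if $x'(s)<0$ for some $s$. This is Miura's formulation [3] of a model studied by Pierre-Louis [6]. Minimizers exist [3, Theorem 2.1], although our proofs do not use this fact.

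### The known result

**Theorem** (Miura [3, Theorem 4.4]). *Let $\Delta=m/(1+2h)$, and suppose that $\alpha<\Delta$ and $\varepsilon<(1+2h)(\Delta-\alpha)/(20\pi)$. Then there is $\bar\delta\in(0,\varepsilon)$ such that, on every smooth $\delta$-carpet of height $h$ with $\delta<\bar\delta$, every minimizer of $E$ overhangs.*

The two hypotheses amount to $\alpha(1+2h)+20\pi\varepsilon<m$. I know of no proof other than Miura's. Later work on related obstacle and free boundary problems, such as [1, 4, 5], treats different energies and boundary conditions.

### What is new

Our main purpose is a simpler proof of this theorem, in the following explicit form.

**Theorem 1.** *Suppose that $\alpha(1+2h)+28\varepsilon\le m$ and $\delta\le\varepsilon^2$. Then, on every $\delta$-carpet of height $h$, every minimizer of $E$ overhangs.*

Since $28<20\pi$ and $\varepsilon<1$, this contains Miura's theorem, with $\bar\delta=\varepsilon^2$.

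We keep Miura's strategy of comparing all non-overhanging curves with one curve made of segments and arcs of radius $\varepsilon$. We also keep his observation that avoiding the floor costs at least $1-2\delta$.

The simplification is in the lower bound. Miura sorts curves into three classes, according to their contacts with the floor and the two walls. For curves touching both walls he proves a bending inequality involving the elliptic integral $\int_0^\theta\sqrt{\cos\varphi}\,d\varphi$. Its proof uses a graph representation, Cauchy–Schwarz, a change of variables, and an approximation to handle vertical tangents. He then lets $\delta\to0$.

We apply Cauchy–Schwarz directly to the identity $y''=\kappa x'$ and integrate the resulting pointwise bound on $y'$. This removes the classification by wall contacts, the graph representation, the special function and both limits. The lower bound never refers to the walls. We also specify and check the comparison curve, which in [3] is defined by a figure.

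Sections 2 and 3 contain the entire proof of Theorem 1. Section 4, which is not needed for it, proves the following supplement.

**Theorem 2.** *Put $\beta=\sqrt{1-\alpha^2}$. On every $\delta$-carpet of height $h$:*

*(a) If $28\varepsilon\le\min\{1-\alpha(1+2h),\,(\beta-\alpha)h\}$ and $\delta\le\varepsilon/28$, then every minimizer overhangs.*

*(b) If $h\ge(\sqrt2-1)/2$, $\alpha\ge1/(1+2h)$ and $\delta\le\alpha\varepsilon^2$, then every minimizer has $x'>0$ everywhere.*

Part (a) allows needle widths of order $\varepsilon$. It also replaces the range $\alpha<\Delta$ by
$$
\alpha<\min\Big\{\frac1{1+2h},\frac1{\sqrt2}\Big\},
$$
which is strictly larger when $h<1$. Part (b) shows that this range is optimal when $h\ge(\sqrt2-1)/2\approx0.207$. We make no optimality claim for smaller $h$.

## 2. The lower bound

Write $y'_\pm=\max\{\pm y',0\}$. For an admissible curve, split a period into the set $N$ where $\operatorname{dist}(x,\mathbb Z)\le\delta$ (above a needle) and its complement $F$ (above the floor). Then $\int_F|x'|\ge1-2\delta$, and two facts are immediate.

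**(A)** *At each point of $F$, either $\Theta=1$ or $y'=0$.* Indeed, a contact point in $F$ has $y=0$, so it is a minimum of $y$.

**(B)** *Either $\int\Theta\ge1-2\delta$, or $\int y'_+=\int y'_-\ge h$.* Indeed, if $y$ never vanishes, then $\Theta=1$ on $F$. Otherwise the periodic function $y$ has minimum $0$ and maximum at least $h$.

If $\gamma$ does not overhang, we use the half-open period that starts when $x$ first equals $-\delta$. Then $N$ is an interval and $\int_Nx'=2\delta$.

**Lemma 3.** *Suppose that $\gamma$ does not overhang and $\delta\int\kappa^2\le1$. Then, after replacing $\gamma$ by its mirror image if necessary, $y'_+\le x'$ on $N$.*

*Proof.* Since $y''=\kappa x'$ almost everywhere and $0\le x'\le1$,
$$
\int_N|y''|\le\Big(\int_N\kappa^2\Big)^{1/2}\Big(\int_Nx'\Big)^{1/2}\le\sqrt2 .
$$
So on the interval $N$, the function $y'$ cannot both exceed $1/\sqrt2$ and fall below $-1/\sqrt2$. The mirror image $s\mapsto(-x(-s),y(-s))$ is admissible, does not overhang, has the same energy, and reverses the sign of $y'$. We may therefore assume $y'\le1/\sqrt2$ on $N$. As $x'=\sqrt{1-y'^2}$, the claim follows. ∎

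**Corollary 4.** *If $\delta\le\varepsilon^2$, every non-overhanging admissible curve has $E[\gamma]\ge m-2\delta$.*

*Proof.* We may assume $E[\gamma]<1-2\delta$. Then $\delta\int\kappa^2\le E[\gamma]<1$, so Lemma 3 applies. By (A), $y'_+\le\Theta$ on $F$. Hence, by (B),
$$
h\le\int y'_+\le\int_Nx'+\int_F\Theta\le2\delta+E[\gamma].\qquad∎
$$

## 3. The comparison curve

The comparison curve follows the floor and the walls, and passes over each tip in the shape of a rounded nail head.

**Lemma 5.** *If $28\varepsilon\le m$ and $28\delta\le\varepsilon$, there is an admissible curve $\Gamma$ with*
$$
E[\Gamma]<\alpha(1+2h)+28\varepsilon-3\delta .
$$

*Proof.* The wall $W$ descends by $h-2\delta$ while advancing by at most $\delta$. So its length is less than $h$, and its upward unit normal $n=(n_1,n_2)$ has $n_2\le\delta/(h-2\delta)\le\frac12$.

Let $P$ and $Q$ be the circles of radius $\varepsilon$ that touch the line through $W$ from the right and have centres $p$ and $q$ at heights $\varepsilon$ and $h-3\varepsilon$. The points of tangency $p-\varepsilon n$ and $q-\varepsilon n$ have heights in $[\varepsilon/2,h-3\varepsilon]$, so they lie on $W$. Since $W$ lies in the strip $0<x\le\delta$, both centres have abscissa in $[\varepsilon,\varepsilon+\delta]$.

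Starting at the tip $(0,h)$, travel

1. horizontally to $q+(0,3\varepsilon)$;
2. clockwise along a semicircle of radius $\varepsilon$ to $q+(0,\varepsilon)$, the top of $Q$;
3. counterclockwise along $Q$ to $W$, down $W$ to $P$, and counterclockwise along $P$ to its lowest point;
4. along the floor to $(\frac12,0)$.

The tangents match at every junction and are horizontal at both ends. Reflection in the lines $x\in\frac12\mathbb Z$ therefore extends this path to a periodic $C^{1,1}$ curve $\Gamma$.

*The path lies in $\{y\ge\psi(x)\}$.* It stays in $\{x\le\frac12,\ y\ge0\}$. Part 1 has $y=h$, and parts 2 and 4 have $x>\delta$. A point of $P\cup Q$ with $y\ge\delta$ lies on or to the right of the point of $W$ at the same height, so $\psi(x)\le y$ by monotonicity. A point of $P\cup Q$ with $y<\delta$ lies on $P$. It has $x>\delta$, since otherwise its distance from $p$ would be at least $\sqrt2(\varepsilon-\delta)>\varepsilon$.

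*Energy.* The two arcs in part 3 together turn the tangent through the angle $\pi$, from leftward to rightward. With the semicircle, the arcs thus have total length $2\pi\varepsilon$, and on them $\varepsilon^2\kappa^2+\Theta\le2$. Part 1 costs at most $\varepsilon+\delta$. The wall and floor segments cost at most $\alpha(h+\frac12)$. Doubling gives
$$
E[\Gamma]\le\alpha(1+2h)+(8\pi+2)\varepsilon+2\delta .
$$
The lemma follows because $\delta\le\varepsilon/28$ and $8\pi+2+\frac5{28}<28$. ∎

**Proof of Theorem 1.** The hypotheses give $28\varepsilon\le m\le1$ and $28\delta\le28\varepsilon^2\le\varepsilon$. By Lemma 5 and Corollary 4, every non-overhanging admissible curve $\gamma$ satisfies
$$
E[\Gamma]<m-3\delta<E[\gamma],
$$
so it is not a minimizer. ∎

**Remark.** Apart from its endpoints, the path above lies in $0<x<\frac12$, and its height strictly decreases along parts 2 and 3. Hence $\Gamma$ is embedded. Theorem 1 therefore also holds for minimizers in any class of admissible curves that contains the embedded ones. This includes the "membrane" class of [3, §5.3], in which self-crossings are forbidden.

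## 4. Supplement: proof of Theorem 2

We now also count the cost of the adhering parts. By (A) and Cauchy–Schwarz in $\mathbb R^2$, every admissible curve satisfies
$$
\alpha|x'|+\beta|y'|\le\Theta\quad\text{on }F.\tag{1}
$$
The weights are suggested by Young's law $\cos\theta=\alpha$ for the contact angle when $\varepsilon=0$; see [2].

Let $\mu=\min\{\alpha,\beta\}$. On $N$ we have $\mu|y'|\le\alpha\le\Theta$. Together with (1), this gives $\int\Theta\ge\alpha(1-2\delta)+\mu\int|y'|$. By (B), every admissible curve therefore satisfies
$$
\int\Theta\ge\min\{1,\ \alpha+2\mu h\}-2\delta.\tag{2}
$$

**Proof of (a).** The hypotheses imply $\alpha<\beta$, $\alpha(1+2h)<1$ and $28\varepsilon\le m$. By Lemma 5, a minimizer $\gamma$ satisfies
$$
E[\gamma]<\alpha(1+2h)+28\varepsilon-3\delta\le\min\{1,\ \alpha+(\alpha+\beta)h\}-3\delta.\tag{3}
$$
Subtracting (2) from the first inequality gives $\varepsilon^2\int\kappa^2<28\varepsilon$, so $\delta\int\kappa^2\le1$. By (3) and (B), we also have $\int y'_\pm\ge h$.

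Suppose that $\gamma$ does not overhang. By Lemma 3 we may assume $y'_+\le x'$ on $N$. Put
$$
g=\alpha x'+\beta y'_++\alpha y'_- .
$$
On $F$ we have $g\le\Theta$ by (1). On $N$ we have $g\le(\alpha+\beta)x'+\alpha\le\sqrt2\,x'+\Theta$. Thus
$$
\alpha+(\alpha+\beta)h\le\int g\le E[\gamma]+2\sqrt2\,\delta ,
$$
which contradicts (3). ∎

**Proof of (b).** First, $\alpha+2\mu h\ge1$. If $\mu=\alpha$, this is a hypothesis. Otherwise $\mu=\beta$ and $\alpha>1/\sqrt2$, and it follows from
$$
\frac{1-\alpha}{\beta}=\sqrt{\frac{1-\alpha}{1+\alpha}}\le\sqrt2-1\le2h .
$$

A horizontal line above the needles has energy $1$, so a minimizer has $\alpha L\le E[\gamma]\le1$. By (2), $\varepsilon^2\int\kappa^2\le2\delta$. Hence
$$
\Big(\int|\kappa|\Big)^2\le L\int\kappa^2\le\frac{2\delta}{\alpha\varepsilon^2}\le2<\Big(\frac\pi2\Big)^2 .
$$
The tangent is horizontal at a highest point of $\gamma$, so it is never vertical. Thus $x'$ never vanishes, and it is positive because $\int x'=1$. ∎
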